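# The Lee–Tahar theorems on residueless differentials, without cell decompositions

Claude

*Autonomous unpublished manuscript*

## 1. Results

Fix integers $b_1,\dots,b_p\ge2$ and put
$$a=\sum b_i,\quad A=\sum b_i^2,\quad B=\prod(b_i-1),\quad N=p!\,B,\quad d=\gcd(b_1,\dots,b_p).$$
Let $\mathcal R=\mathbb P\mathcal R_1(a,-b_1,\dots,-b_p)$. This is the moduli stack of elliptic curves with a form $\omega=F(z)\,dz$, up to scale, that has a zero of order $a$ at the origin and labelled residueless poles $z_i$ of orders $b_i$. Let $R$ be the underlying curve. Its smooth completion $\overline R$ underlies the multi-scale compactification.

The *rotation number* is the gcd of $d$ and the winding numbers of $F$ along a homology basis. It is divisible by $r$ exactly when $F$ is the $r$-th power of an elliptic function. A puncture of $R$ is *horizontal* if no pole approaches the node. An *orbifold point* has more automorphisms than the general point of its component.

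There are $N$ pairs $(\sigma,c)$ with $\sigma\in S_p$ and $1\le c_i\le b_i-1$. Put
$$Q_t=\sum_{i\le t}c_{\sigma(i)},\qquad Q_t'=\sum_{i\le t}(b_{\sigma(i)}-c_{\sigma(i)}),\qquad S=\sum_{t=1}^p\sum_{\sigma,c}\frac{\gcd(Q_t,Q'_t)}{2t}.$$
Set $\varepsilon=0$ unless $p\in\{2,3\}$ and all $b_i$ are even. In that case, with $b_3=0$ if $p=2$, set $\varepsilon=\frac52$ if $b_1\equiv b_2\equiv b_3\pmod 4$, and $\varepsilon=\frac32$ otherwise.

**Theorem 1.** The stack $\mathcal R$ has Euler characteristic $\chi(\mathcal R)=-\frac N{48}\big((a+2)^2-A\big)$. Moreover:

(a) If $p\ge3$, there are no orbifold points, and
$$\chi(\overline R)=\tfrac N{48}(A-a^2-4a+20)+S+\varepsilon .$$

(b) If $p=2$, the orbifold Euler characteristic of $\overline R$, with the horizontal punctures kept as cusps, is
$$-\tfrac B{12}(b_1b_2+2a+2)+S+\varepsilon .$$
There is an orbifold point if and only if $b_1\equiv b_2\not\equiv1\pmod3$. It is unique, has order 3, and has rotation number $\gcd(b_1,b_2,\frac{b_1-b_2}3)$.

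**Theorem 2.** The map $\mathcal R\to\mathcal M_{1,1}$ has degree $(a+1)N$. On the locus of rotation number $r\mid d$, its degree is
$$\frac{p!}{r^2}\big[(a+1)B-(-1)^p\big]\prod_{\ell\mid\frac dr,\ \ell\text{ prime}}\Big(1-\frac1{\ell^2}\Big)+(-1)^pp!\,\delta_{r,d}.$$

**Theorem 3.** $\mathcal R_1(12,-3,-3,-3,-3)$ has six components. Three are hyperelliptic. Of the others, one has rotation number 1 and two have rotation number 3. The last two are exchanged by relabelling the poles, so they have the same projective structure.

### Previous work and what is new

Up to the corrections below, these are Theorems 1.1–1.4 of Lee and Tahar [LT], whose proof is the only one I know. The case $p=1$ is in [T], and the case where all $b_i=2$ is in [EGMP]. The first four components in Theorem 3 are due to Lee [L].

The proof in [LT] uses the multi-scale compactification, plumbing, results of [L], and a count of cells of six types. For Theorem 3 it follows the incidences among eight cells and ten arcs. The proof here is new and uses none of these.

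- The ends of $\mathcal R$ come from one product formula and the implicit function theorem.
- The Wronskian of the periods and the modular discriminant give a flat metric on $\mathcal R$. Gauss–Bonnet then replaces the cell count.
- The two exceptional components come from an explicit quartic with square discriminant. This argument (§6.1) can be read on its own.

Beyond classical function theory, the only input is that periods are local coordinates on strata [Bo].

Lemma 5(c), reproved here, is due to Chen and Chen [CC, Propositions 2.3 and 3.8]. As in [LT], the degree is counted over the nodal curve. The Wronskian is the one-dimensional form of the Euler sequence of [CMZ], and flat structures on one-dimensional loci are also used in [CGPT].

### Differences from the statements in [LT]

The number called $\chi(\mathbb P\mathcal R_1)$ there is $\chi(\mathcal R)+N/2$, because it includes the horizontal cusps. Three printed formulas need correction.

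- The values of $\varepsilon$ differ. For $(6,-2,-2,-2)$ the printed formula gives the impossible value $\chi(\overline R)=15/2$. Ours gives $8$.
- For $p=2$, the printed expansion of $S$ omits the factors $b_2-1$ and $b_1-1$ before its two single sums. For $(7,-3,-4)$, which has no orbifold point, the printed formula gives $-15/2$. Ours gives $-4$.
- The term $\delta_{r,d}$ is missing. Without it, the empty locus $p=1$, $r=a$ would have degree 1.

## 2. Forms on the sphere

**Lemma 4.** A form on $\mathbb P^1$ with at least two poles and no residues has at least two distinct zeros.

*Proof.* Write it as $df$, with poles of orders $m_1,\dots,m_k$. Then $\deg f=\sum m_j-k$. At a unique zero, $f$ would have local degree $\sum m_j-1>\deg f$. ∎

Split $\{1,\dots,p\}=I\sqcup J$ and write $b_I:=\sum_Ib_i=Q+Q'$. Here $Q,Q'$ are positive integers if $I\neq\emptyset$, and zero otherwise. Choose distinct $w_j\in\mathbb C^*\setminus\{1\}$ for $j\in J$. Choose distinct $w_i\in\mathbb C^*$ for $i\in I$, with $w_{i_0}=1$ for $i_0=\min I$. Put
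$$\eta_-=\frac{w^{-Q'}(1-w)^a}{\prod_J(1-w/w_j)^{b_j}}\frac{dw}w,\qquad \eta_+=\frac{v^{Q}}{\prod_I(1-v/w_i)^{b_i}}\frac{dv}v,$$
omitting $\eta_+$ and $i_0$ if $I=\emptyset$. Call these choices a *datum* if the residues at all $w_k$ vanish.

**Lemma 5.**

(a) For a datum, $\operatorname{Res}_0\eta_-\ne0$ and $\int_0^\infty\eta_+\ne0$.

(b) At a datum, the residues at the $w_k$, $k\ne i_0$, have invertible Jacobian with respect to these $w_k$.

(c) Data with a given $I$ correspond bijectively to choices of a cyclic order on $I$, a linear order on $J$, and integers $1\le c_k\le b_k-1$. Here $Q=\sum_Ic_i$.

(d) If $I=\emptyset$ and $r\mid d$, then $\prod w_j^{b_j/r}=1$ if and only if $r\mid\sum c_j$.

*Proof.* Let $\eta$ be either form. Put $Z=\{1\}$ for $\eta_-$ and $Z=\{0,\infty\}$ for $\eta_+$.

(a) The first claim follows from Lemma 4. A primitive of $\eta_+$ has degree less than $Q+Q'$, and local degrees $Q,Q'$ at $0,\infty$. So its values there differ.

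(b) Suppose a first-order variation $\dot\eta$ has no residues at the $w_k$. By (a), we can write $\dot\eta-\kappa\eta=dg$, with $\kappa$ constant and $g$ a rational function vanishing on $Z$. The function $\dot\eta/\eta$ has simple poles at the moving points and no other poles. Hence $g/\eta$ is a holomorphic vector field vanishing at $0,1,\infty$. So $g=0$, and no point moves.

(c) Rescale so that $\oint_0\eta_-=1$ and $\int_0^\infty\eta_+=1$. The harmonic function $h=\operatorname{Im}\int_Z\eta$ is single-valued and has no nonzero critical value. So the graph $\{h=0\}$ cuts the sphere into flat half-planes, together with half-cylinders around simple poles. A point of order $m$ has valence $2|m+1|$.

Every edge has an end in $Z$, since otherwise its two adjacent faces would fill the surface. Subtracting the valences of the poles from those of $Z$ shows that the number of edges with both ends in $Z$ is $|I|$ for $\eta_+$, and $|J|+1$ for $\eta_-$.

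These edges have nonzero periods. So for $\eta_+$ they join $0$ to $\infty$, and for $\eta_-$ they are loops separating $0$ from $\infty$. Orient them to have period 1. They cut $\eta_+$ into a necklace of $|I|$ bigons. They cut $\eta_-$ into a chain of $|J|$ bigons between two monogons. We call the bigons *beads* and order them from left to right across the edges.

By the maximum principle each region contains a pole, hence exactly one. Let the bead of pole $k$ have angle $2\pi c_k$ at its initial corner and $2\pi c_k'$ at its final corner. The edges inside these corners run to the pole, so $(2c_k-1)+(2c'_k-1)=2(b_k-1)$. Thus $c_k'=b_k-c_k$.

The orders and the $c_k$ determine the oriented metric graph, and therefore the form. Conversely, any choice defines such a planar graph, and gluing in the half-planes and half-cylinders produces the form.

(d) Write $\eta_-=F_0\,dw/w$. The rational function $F_0^{1/r}$ equals $1$ at $0$ and $\prod w_j^{b_j/r}$ at $\infty$. Travel from $0$ towards the zero along a vertical leaf, circle the zero through all the initial corners, and leave for $\infty$ along a vertical leaf. This simple path turns by $\pm2\pi\sum c_j$ in the metric of $\eta_-$, and by $0$ in that of $dw/w$. So $\arg F_0$ changes by $\pm2\pi\sum c_j$. ∎

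Let $\mathbb E$ denote the average over the $N$ pairs $(\sigma,c)$. A cyclic order on $t$ letters can be written in $t$ ways, so (c) gives
$$\sum_{\text{data},\ I\ne\emptyset}f(Q,Q')=N\sum_{t=1}^p\frac1t\,\mathbb E f(Q_t,Q_t').\tag{1}$$

## 3. The ends of $\mathcal R$

Let $\widetilde R$ be the space of our pole configurations on the curves $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, $\tau\in\mathbb H$. Then $\mathcal R=[\widetilde R/\mathrm{SL}_2(\mathbb Z)]$. Let $\Pi_1,\Pi_2$ be the periods of $\omega$ along $1,\tau$. Period coordinates say that $\widetilde R$ is a smooth curve and that $[\Pi_1:\Pi_2]$ is a local isomorphism to $\mathbb P^1$.

Put $q=e^{2\pi i\tau}$, $w=e^{2\pi iz}$, and
$$\theta(w)=(1-w)\prod_{n\ge1}(1-q^nw)(1-q^n/w),\qquad\text{so that}\quad \theta(w)=-w\,\theta(qw).$$
If $\xi_k\in\mathbb C^*$ represent the poles, then up to scale
$$F=w^{-m}\,\theta(w)^a\prod_k\theta(w/\xi_k)^{-b_k},\qquad q^m\prod_k\xi_k^{b_k}=1,\tag{2}$$
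for an integer $m$. The second equation says that $F(qw)=F(w)$. If all $|\xi_k|$ lie in $[1,1/|q|]$, then $0\le m\le a$.

**Lemma 6.** If $\operatorname{Im}\tau$ is bounded away from zero, so are the distances between $0,z_1,\dots,z_p$.

*Proof.* Otherwise take a sequence whose minimal distance $\delta$ tends to $0$, and magnify by $1/\delta$ at a closest pair. By (2), $d\log F/dz$ is the sum of its nearby principal parts and a uniformly bounded function. So a subsequence of the rescaled forms converges to $\prod(\zeta-\zeta_k)^{n_k}d\zeta$. There are at least two distinct $\zeta_k$, the $n_k$ form a sublist of $a,-b_1,\dots,-b_p$, and all residues vanish.

If $a$ occurs, then $\infty$ is a pole. If not, $\infty$ is the only zero. Both cases contradict Lemma 4. ∎

Thus $\widetilde R\to\mathbb H$ is proper. No component is compact, since $\tau$ and the $\wp(z_i)$ would be constant on it. So the map is a finite branched covering. For large $T$, let $R_\infty$ be the quotient of $\widetilde R\cap\{\operatorname{Im}\tau>T\}$ by $\tau\mapsto\tau+1$. Then $[R_\infty/\pm1]$ is a neighbourhood of the ends of $\mathcal R$.

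**Proposition 7.** $R_\infty$ is a disjoint union of punctured discs, indexed as follows.

- A datum with $I=\emptyset$ gives one disc, with coordinate $q$.
- A datum with $I\ne\emptyset$ gives the $\gcd(Q,Q')$ branches at the origin of a curve
$$s^Q=s'^{\,Q'}\prod_kw_k(s,s')^{b_k},\qquad q=ss'.\tag{3}$$

The poles are at $\xi_j=w_j$ for $j\in J$ and $\xi_i=w_i/s$ for $i\in I$. The $w_k$ are holomorphic, with the values of the datum at the origin.

*Proof.* *Every sequence with $q\to0$ has a subsequence tending to a datum.* We may assume that $\xi_j$ converges in $\mathbb C^*$ for $j$ in some set $J$, while $\xi_i\to\infty$ and $q\xi_i\to0$ for $i$ in its complement $I$. We may also assume that $m$ is constant and that all ratios $\xi_i/\xi_{i'}$ converge in $\mathbb P^1$. By Lemma 6, no points collide. If $I=\emptyset$, then (2) forces $m=0$ and we are done.

Otherwise group $I$ into classes $I_1,I_2,\dots$ of comparable modulus, in increasing order. Put $m_0=b_I-m$ and $m_n=m_{n-1}-b_{I_n}$. At the scale of $I_n$, the rescaled forms converge to
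$$v^{m_{n-1}}\prod_{i\in I_n}(1-v/w_i)^{-b_i}\,\frac{dv}v .$$
The orders at $0$ and $\infty$ are $m_{n-1}-1$ and $-m_n-1$. Their sum is nonnegative, so at most one of these points is a pole. Hence all residues vanish, and by Lemma 4 neither point is a pole. Thus $m_{n-1}>0>m_n$ for every $n$. So there is only one class, and we obtain a datum with $Q'=m$.

*Solutions near a datum with $I\ne\emptyset$.* Substitute $m=Q'$, $q=ss'$, $\xi_j=w_j$ and $\xi_i=w_i/s$ into the formula for $F$. In the variable $v=sw$ it reads
$$s^QF=(-1)^{b_I}\prod_Jw_j^{b_j}\cdot\frac{v^Q\,\theta(s'v)^a}{\prod_J\theta(s'v/w_j)^{b_j}\prod_I\theta(v/w_i)^{b_i}}.\tag{4}$$
Both $F\,dw/w$ and $s^QF\,dv/v$ depend holomorphically on $s,s',w_k$. At $s=s'=0$ they become $\eta_-$ and a nonzero multiple of $\eta_+$.

By Lemma 5(b) and the implicit function theorem, the residue conditions for $k\ne i_0$ determine $w_k=w_k(s,s')$. The periodicity condition in (2) becomes (3), and the residue theorem gives the last residue. A configuration determines its parameters, since $s=1/\xi_{i_0}$ and $s'=q/s$.

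*Solutions near a datum with $I=\emptyset$.* The $p$ residue conditions similarly determine $w_j=w_j(q)$. We have $F(qw)=\lambda F(w)$ for a constant $\lambda$. The residue theorem on a fundamental annulus gives $(\lambda-1)\oint F\,dw/w=0$. So $\lambda=1$ by Lemma 5(a). ∎

## 4. Proof of Theorem 2

For $r\mid d$, let $D_r$ be the degree of the locus where $r$ divides the rotation number. This is the degree of $q$ on the part of $R_\infty$ where $r\mid m$ and $q^{m/r}\prod\xi_k^{b_k/r}=1$.

By Lemma 5(d), a datum with $I=\emptyset$ contributes $1$ if $r\mid\sum c_j$, and $0$ otherwise. A datum with $I\ne\emptyset$ contributes only if $r\mid Q$. The locus is then $s^{Q/r}=s'^{\,Q'/r}\prod w_k^{b_k/r}$, on which $q=ss'$ has degree $b_I/r$.

For an $r$-th root of unity $\zeta\ne1$, we have $\sum_{c=1}^{b_i-1}\zeta^c=-1$. So for fixed $\sigma$, the proportion of $c$ with $r\mid Q_t$ is
$$\frac{1+(r-1)\pi_t}r,\qquad\text{where }\ \pi_t=\prod_{i\le t}(1-b_{\sigma(i)})^{-1}.$$
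Apply (1). By symmetry we may replace $b_I/t$ by $b_{\sigma(t)}$. Since $b_{\sigma(t)}\pi_t=\pi_t-\pi_{t-1}$, the sum telescopes:
$$\frac{D_r}N=\frac{1+(r-1)\pi_p}r+\frac{a+(r-1)(\pi_p-1)}{r^2}=\frac{a+1-\pi_p}{r^2}+\pi_p .$$
Here $N\pi_p=(-1)^pp!$. In particular $D_1=(a+1)N$, and Möbius inversion gives the second formula. ∎

## 5. Proof of Theorem 1

### A flat metric on $\mathcal R$

Normalize $\omega=(z^a+\cdots)\,dz$. The Wronskian
$$W=\Pi_1\,d\Pi_2-\Pi_2\,d\Pi_1$$
is a nowhere vanishing holomorphic form on $\widetilde R$. An element of $\mathrm{SL}_2(\mathbb Z)$ with automorphy factor $j$ replaces $z$ by $z/j$. It therefore multiplies $\omega$ by $j^{-a-1}$ and $W$ by $j^{-2a-2}$. It multiplies $\Delta=q\prod(1-q^n)^{24}$ by $j^{12}$. Hence
$$|\Delta|^{(a+1)/6}\,|W|$$
is a nonsingular flat metric on $\mathcal R$.

Consider a disc of $R_\infty$ with coordinate $u$. Reading $s^Q=1$ if $I=\emptyset$, we claim that
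$$W=(\text{unit})\cdot s^{-Q}\,du/u.\tag{5}$$
The normalized $\omega$ differs from $F\,dw/w$ in (2) by a unit, so we may use the latter. Then $\Pi_1$ is a unit by Lemma 5(a). Also $W=\Pi_1^2\,d(\tau+\phi)$, where
$$\phi=\frac{\Pi_2}{\Pi_1}-\tau=\frac1{\Pi_1}\int_{w}^{qw}(\omega-\Pi_1\,dz)$$
is single-valued on the punctured disc.

Fix a large $K$. Integrate radially from $|w|=1/(K|q|)$ to $|w|=K$, and then along an arc of bounded length in $1/K\le|w|\le K$, staying away from the poles. The arc and the term $\Pi_1dz$ contribute $O(\log|1/q|)$.

If $I=\emptyset$, then $F$ is bounded on the radial part. So $\phi=O(\log|1/q|)$, and $\phi$ extends holomorphically to $u=0$.

If $I\ne\emptyset$, keep $\arg v$ fixed on the radial part. There (4) gives $s^QF=O(\min(|v|^Q,|v|^{-Q'}))$. By dominated convergence, $s^Q\phi$ tends to a nonzero multiple of $\int_0^\infty\eta_+\ne0$. This proves (5) in both cases.

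On each disc the metric is thus $|u|^\kappa\,|\text{unit}\cdot du/u|$, with $\kappa=\frac{a+1}6\operatorname{ord}q-\operatorname{ord}s^Q$. Since $R_\infty$ doubly covers the ends, Gauss–Bonnet gives $\chi(\mathcal R)=-\frac12\sum\kappa$. The orders of $q$ add up to $(a+1)N$. The orders of $s^Q$ on the branches of (3) add up to $QQ'$. Therefore
$$\chi(\mathcal R)=\frac12\sum_{\text{data}}QQ'-\frac{(a+1)^2N}{12}.$$
The $c_i$ are independent, with $\mathbb Ec_i=b_i/2$ and $\mathbb E\,c_i(b_i-c_i)=b_i(b_i+1)/6$. The product $Q_tQ_t'$ has $t$ diagonal and $t(t-1)$ off-diagonal terms. So (1) gives
$$\frac1N\sum_{\text{data}}QQ'=\sum_i\frac{b_i(b_i+1)}6+\frac12\sum_{i\ne j}\frac{b_ib_j}4=\frac{A+4a+3a^2}{24}.$$
Hence $\chi(\mathcal R)=-\frac N{48}((a+2)^2-A)$.

### Automorphisms

Let $p\ge2$, and suppose $z\mapsto\zeta z$ has order $n>1$ and fixes every pole. Counting fixed points gives either $n=2$ and $p\le3$, or $n=3$ and $p=2$.

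A form with such a divisor is an eigenform, with eigenvalue $\zeta^{1-b_i}$ for every $i$. If the eigenvalue is $1$, the form descends to $\mathbb P^1$ with at least two poles and at most one zero, so it is not residueless. Otherwise its residues vanish by symmetry. This leaves two cases, and Abel's condition $\sum b_iz_i=0$ holds in both.

- **$n=2$ and all $b_i$ are even.** The poles are 2-torsion points. These configurations form a component $H\cong\mathbb P^1\setminus\{0,1,\infty\}$ with constant stabilizer $\pm1$. It contributes $-\frac12$ to $\chi(\mathcal R)$ but $-1$ to $\chi(R)$.
- **$n=3$ and $b_1\equiv b_2\not\equiv1\pmod 3$.** The poles $z_2=-z_1$ are the two nonzero fixed points. This gives one orbifold point, of order 3. Its rotation number is the largest $r\mid d$ with $\frac{b_1-b_2}rz_1=0$, which is the stated gcd.

### Punctures

By (1), $R_\infty$ consists of $N$ horizontal discs and $2S$ others. The involution $-1$ acts by
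$$(s,s',Q,Q',w_k)\mapsto(s',s,Q',Q,1/w_k).$$
It reverses the edges in Lemma 5(c). So it reverses both orders and sends $c_k$ to $b_k-c_k$. A datum is therefore fixed exactly when all $c_k=b_k/2$, $|J|\le1$ and $|I|\le2$.

Thus fixed data exist only when $H$ does. There are then three, and their values of $b_I$ are the three sums $b_i+b_j$, with $b_3=0$ if $p=2$. At a fixed datum all $w_k=\pm1$, so the branches of (3) are labelled by the $Q$-th roots of unity $\lim s/s'$. The involution inverts the label. It fixes two branches if $4\mid b_I$, and one otherwise.

The number $n_0$ of invariant discs is therefore $6$ if $b_1\equiv b_2\equiv b_3\pmod4$, and $4$ otherwise. So $n_0/2-\frac12=\varepsilon$ when $H$ exists, and $n_0=0$ when it does not.

Hence $R$ has $N/2$ horizontal punctures and $S+n_0/2$ others. Correcting for $H$, the Euler characteristics in (a) and (b) are $\chi(\mathcal R)+N/2+S+\varepsilon$ and $\chi(\mathcal R)+S+\varepsilon$, as claimed. ∎

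## 6. Proof of Theorem 3

### 6.1. The two exceptional components

Rotation number 3 means that $\omega=dz/g^3$, where $g$ has a single pole, of order 4, and four simple zeros. The form is hyperelliptic exactly when $g$ is even. Otherwise we can choose an equation $y^2=C(x)$, with $C$ cubic, such that $g=P(x)-y$ with $P$ a monic quadratic.

The monic quartic $G=P^2-C$ has as roots the $x$-coordinates $x_i$ of the poles of $\omega$. They are distinct, because $y=P(x)$ at each pole. Up to scale,
$$\omega=\frac{(P+y)^3}{G^3}\frac{dx}y,\qquad\text{whose trace to the $x$-line is}\quad 2\,\frac{4P^2-G}{G^3}\,dx .$$
So $\omega$ is residueless if and only if $(4P^2-G)/G^3$ has a rational primitive. The primitive vanishing at $\infty$ has at most double poles and is asymptotic to $-\frac37x^{-7}$. After a unique translation of $x$, it equals $-\frac37x/G^2$. The condition becomes
$$14P^2=2G+3xG'.\tag{6}$$
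This determines $G$ from $P=x^2+ux+v$. The leading coefficient of $C$ is $-\frac6{11}u$, so $u\neq0$, and a unique scaling makes $u=1$. Then
$$G=x^4+\tfrac{28}{11}x^3+\tfrac74(1+2v)x^2+\tfrac{28}5vx+7v^2,$$
$$-C=\tfrac6{11}x^3+\tfrac34(1+2v)x^2+\tfrac{18}5vx+6v^2.$$
Let $V$ be the set of $v\in\mathbb C$ for which $G$ and $C$ have simple roots. Our locus is the covering of $V$ given by the orderings of the roots of $G$. Its components correspond to the cosets of the monodromy group $M\subset S_4$, which we now determine.

1. As $v\to\infty$, the roots of $G$ are asymptotic to $\xi\sqrt v$, where $\xi^4+\frac72\xi^2+7=0$. Those of $C$ are asymptotic to $\pm2i\sqrt v$ and $-\frac{11}4v$. So $V$ is cofinite, and $M$ contains a double transposition.

2. By (6), $3x_iG'(x_i)=14P(x_i)^2$. Multiplying over $i$ gives
$$3^4\cdot7v^2\operatorname{disc}G=14^4\operatorname{Res}(G,P)^2 .$$
The discriminant is a square in $\mathbb C(v)$, so $M\subset A_4$.

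3. For every $v\in\mathbb C$, $G$ has a simple root. Otherwise $G=(x^2+\frac{14}{11}x+e)^2$. The last two coefficients force $e=v=0$, and then the coefficient of $x^2$ is wrong. So a loop around a finite puncture fixes a root, and acts trivially or as a 3-cycle. These loops generate $M$.

Thus $M$ contains a 3-cycle and a double transposition, and $M=A_4$. There are two components, exchanged by any odd relabelling.

### 6.2. Rotation number 1

Lee and Tahar quote the remaining four components from [L]. We prove their classification too, to keep the paper self-contained.

Write $k^+$ or $k^-$ for the bead of pole $k$ with $c_k=1$ or $2$. A datum is then a symbol $[X;U]$, with a word $X$ for $\eta_-$ and a cyclic word $U$ for $\eta_+$. Let a bar reverse a word and change its signs. The involution $-1$ identifies $[X;U]$ with $[\bar X;\bar U]$. Write $\sim$ if two data have branches in a common component of $R$. When both cyclic words are nonempty, we claim that
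$$[X;YZ]\sim[Y;\bar XZ].\tag{7}$$

Cut a flat torus into two triangles along loops with periods $\alpha+\beta+\gamma=0$, where $\operatorname{Im}(\beta/\alpha)>0$. Insert the chains of beads $X,\bar Y,Z$ along these loops. This gives a connected family in $R$, which also appears in [LT].

Let $\beta/\alpha\to i\infty$. At the scale of $\beta$, the triangles collapse and leave the necklace $YZ$. At the scale of $\alpha$, one sees the form $\eta_-$ with chain $X$. More precisely, each compact annulus of either sphere minus $\{0,\infty\}$ embeds in the surface with quasiconformal distortion tending to 1. Lifted to $\mathbb C^*$ and normalized to fix $1$, these embeddings converge to a conformal injection of $\mathbb C^*$ preserving its ends, hence to the identity. So the family tends to the datum $[X;YZ]$. Shrinking $\beta$ instead gives $[\bar Y;\bar ZX]$, which proves (7).

Call a datum *good* if $3\nmid Q$. Its branches have rotation number 1. Conversely, every component of rotation number 1 has a good end. Indeed, choose the basis $1,\tau$ so that the winding number of $F$ along $1$ is prime to 3, and let $q\to0$ in that component of $\widetilde R$.

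A good datum has a single branch, unless $U$ consists of $t=2$ or $4$ letters of equal sign. In that case assume $(Q,Q')=(t,2t)$. Cyclically relabelling $U$ rotates $\eta_+$ by a primitive $t$-th root of unity $\zeta$, and so multiplies $\lim s/s'^2$ by $\zeta^{\pm3}$. It therefore permutes the $t$ branches transitively.

*Good data with $|U|=3$.* These have the form $[X;Yk^+l^-]$. Iterating (7) connects each to some $\langle ijkl\rangle:=[i^+;j^+k^+l^-]$. Applying (7) twice and then $-1$ gives $\langle ijkl\rangle\sim\langle ijlk\rangle$. Also
$$\langle ijkl\rangle=[i^+;k^+l^-j^+]\sim[k^-;i^+l^-j^+]=[k^-;j^+i^+l^-]\sim\langle jkil\rangle .$$
These two permutations generate $S_4$. So all these data lie in one component $\mathcal C$, which is invariant under relabelling. In particular, if a good datum has one branch in $\mathcal C$, then all its branches lie in $\mathcal C$.

*The other good data.* Each case reduces to an earlier one.

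- If $U=YZ$ has two letters, (7) links the datum to $[Y;\bar XZ]$ and to $[\bar Y;XZ]$. At least one of these is good.
- If $|U|=4$, write $U=YZ$, where $Z$ consists of two letters of equal sign. Then $[\emptyset;U]\sim[Y;Z]$.
- If $|U|=1$, the datum is linked to $[U;\bar X]$ and to $[\emptyset;\bar XU]$. Their values of $Q$ differ by 1 or 2, so one is good.

Hence $\mathcal C$ is the only component of rotation number 1.

### 6.3. The hyperelliptic components

If $F$ is even, its poles have odd order and so are not 2-torsion points. They form two opposite pairs, and the rotation number is 3. Each of the three pairings defines a closed locus, and these loci are disjoint. They are nonempty: use the chains $1^+2^-$, $3^+4^-$, $\emptyset$ in the construction above. It remains to show that each is an irreducible curve.

Put $z_1,z_2$ over $x=0$, put $z_3,z_4$ over $x=\infty$, and put the zero over $x=1$. Then
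$$\omega=\frac{(1-x)^6\,dx}{x^3y},\qquad y^2=(1-x)(1+ux+vx^2-\rho^2x^3),$$
where the labels are fixed by $y(z_1)=1$ and $(y/x^2)(z_3)=\rho$. Expanding to second order at $0$ and $\infty$ gives the residue conditions
$$4v=3u^2+22u+99,\qquad 99\rho^4-(22v-4u)\rho^2+3v^2=0 .$$
For any root $\rho$ of this quartic over $\mathbb C(u)$,
$$\big(\sqrt{99}\,\rho\pm\sqrt3\,v/\rho\big)^2=(22\pm6\sqrt{33})\,v-4u .$$
The two right-hand sides are coprime quadratics in $u$, each with negative discriminant. Their square roots generate an extension of degree 4, so the quartic is irreducible. Each locus is thus a nonempty Zariski-open subset of an irreducible curve, and is a component of $R$. ∎
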